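# A CONVERSE TO THE EQUIVALENCE THEOREM OF NONLOCAL VECTOR CALCULUS

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonlocal vector calculus has two Laplacians: the unweighted one, given by a symmetric kernel, and the weighted one, composed of a one-point divergence and gradient with an antisymmetric kernel. D'Elia, Gulian, Olson and Karniadakis rewrote the second as the first by means of an equivalence kernel, and left the characterization of such kernels open.

We prove the converse. Every measurable symmetric kernel of order $2s$ with coercive energy is the equivalence kernel of a weighted gradient of order $s$. No smoothness, sign condition or translation invariance is needed. For uniformly elliptic truncated kernels, the horizon can be kept finite at the cost of one extra component.

If both finite horizon and translation invariance are required, the answer depends on the parity of the dimension. Allowing distribution kernels, every radial Laplacian factorizes in even dimensions, while in odd dimensions its symbol must be a perfect square. Thus the truncated fractional Laplacian has such a factorization in $\mathbb R^2$ but not in $\mathbb R^3$. We also give a criterion for positivity of the equivalence kernel and settle the conjecture on its tempered version.

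*MSC 2010:* Primary 35R11; Secondary 26B12, 42C40, 47G20

*Key Words and Phrases:* nonlocal vector calculus; equivalence kernel; fractional gradient; factorization; wavelets

## 1. Introduction

The nonlocal vector calculus of Ref. [2] comes in two versions. In the unweighted version the gradient is a function of two points. Its Laplacians include the usual models of diffusion by jumps in heterogeneous media. In the weighted version the gradient is a vector field, as in classical calculus, and the fractional gradient of Ref. [3] is the main example. A unified theory has to decide whether the two versions describe the same equations.

Ref. [1] treats one direction. It writes a weighted Laplacian formally as an unweighted one, whose kernel is called the *equivalence kernel*. Remark 4.2 there leaves open both the characterization of these kernels and their sign. The representation was extended to tensor coefficients in Ref. [4]. It was justified for radial weights in Ref. [5], which also works out fractional, truncated and tempered examples. For radial weights, Ref. [6] proves Poincaré inequalities, and Ref. [7] studies maximum principles and membership in the class of elliptic integro-differential operators.

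All of these works start from a given gradient. To our knowledge, there is no general result that starts from a given Laplacian and produces a gradient. The square root of the operator does not serve, because its kernel is symmetric and a gradient needs an antisymmetric one. For heterogeneous kernels the Fourier transform is also unavailable.

The paper is organized as follows. Section 2 fixes notation. Section 3 contains the main result, Theorem 3.1: every coercive kernel of fractional order is an equivalence kernel. Since an equivalence kernel necessarily has nonnegative energy, this characterizes them up to the boundary case. Truncated kernels are treated in Theorem 3.2. Section 4 determines exactly which radial truncated Laplacians have a translation-invariant truncated factorization. Section 5 returns to the forward direction. It shows that the equivalence kernel is nonnegative whenever $r^n\omega(r)$ is nonincreasing, and that in Conjecture 4.1 of Ref. [1] the lower bound is true and the upper bound is false. Technical proofs are in the Appendix.

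Several ideas are borrowed. Adding a prescribed square through a rapid oscillation goes back to Nash [8]. Almost diagonal matrices are a standard tool [9, 10], as is averaging over shifted partitions. Splitting the zeros of an entire function to obtain a convolution root is the method of Boas and Kac [11], developed for scalar roots of radial functions in Ref. [12].

## 2. Preliminaries on nonlocal operators

Throughout, $n\ge1$ and $0<s<1$. Kernels and test functions are real.

### 2.1. Unweighted and weighted operators

For a symmetric kernel $\gamma$, the unweighted Laplacian $\mathcal Lu(x)=2\int(u(y)-u(x))\gamma(x,y)\,dy$ is understood through its form
$$\mathcal A_\gamma(u,v)=\iint (u(y)-u(x))(v(y)-v(x))\,\gamma(x,y)\,dy\,dx .$$
The weighted gradient depends on the antisymmetric interaction kernel $\alpha$ and the symmetric weight $\omega\ge0$ only through $\eta=\alpha\omega$:
$$\mathcal G_\eta u(x)=\int (u(y)-u(x))\,\eta(x,y)\,dy .$$
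Every antisymmetric $\eta$ with values in $\mathbb R^n$ arises in this way, with $\omega=|\eta|$. The weighted divergence is the negative adjoint of $\mathcal G_\eta$, and $\mathcal L_\omega$ is their composition. We call $\gamma$ the *equivalence kernel* of $\eta$ if $\mathcal L_\omega=\mathcal L$ weakly, that is,
$$\int \mathcal G_\eta u\cdot\mathcal G_\eta v\,dx=\mathcal A_\gamma(u,v)\qquad\text{for all }u,v\in C_c^\infty(\mathbb R^n). \tag{2.1}$$

Let $\eta_s$ be the multiple of $(y-x)|y-x|^{-n-s-1}$ for which $\nabla^s:=\mathcal G_{\eta_s}$ has symbol $i\xi|\xi|^{s-1}$. Its equivalence kernel $\gamma_s$ is a positive multiple of $|x-y|^{-n-2s}$.

### 2.2. Translation-invariant kernels

If $\eta=\eta(y-x)$ and $\gamma=\gamma(y-x)$, then $\mathcal G_\eta$ and $-\mathcal L$ have symbols $im$ and $\psi$, where
$$m(\xi)=\int\sin(\xi\cdot z)\,\eta(z)\,dz,\qquad \psi(\xi)=2\int(1-\cos\xi\cdot z)\,\gamma(z)\,dz .$$
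Identity (2.1) then reads $|m|^2=\psi$.

### 2.3. Wavelets and almost diagonal matrices

Let $U$ be $\mathbb R^n$ or the unit cube. On $\mathbb R^n$ we use tensor Meyer wavelets [9]. On the cube we use $C^1$ tensor Cohen–Daubechies–Vial wavelets [13, 14]. There we replace the coarsest scaling functions by an orthonormal basis of the mean-zero part of their span.

This gives an orthonormal basis $(\varphi_\mu)_{\mu\in\mathcal I}$ of $L^2(\mathbb R^n)$, or of the mean-zero functions on the cube. Each index $\mu$ has a dyadic cube $Q_\mu$, with center $x_\mu$ and side $2^{-j(\mu)}$. We call $j(\mu)$ its level. The number of indices per cube is bounded, $\int_U\varphi_\mu=0$, and for every $N$,
$$|\varphi_\mu(x)|+2^{-j(\mu)}|\nabla\varphi_\mu(x)|\le C_N|Q_\mu|^{-1/2}(1+2^{j(\mu)}|x-x_\mu|)^{-N}. \tag{2.2}$$
Put $D=\operatorname{diag}(2^{sj(\mu)})$ and $\mathbf u=D(\langle u,\varphi_\mu\rangle)_\mu$. Then $\|\mathbf u\|_{\ell^2}$ is comparable to the Gagliardo seminorm $[u]_{H^s(U)}$.

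Fix
$$\sigma=\tfrac32s,\qquad \varepsilon=\tfrac14\min(s,1-s),\qquad P_k(x)=2^{kn}(1+2^k|x|)^{-n-\sigma}.$$
We consider matrices whose row and column indices carry dyadic cubes with bounded multiplicity. For an entry $(\mu,\nu)$ we always write $j=j(\mu)$, $k=j(\nu)$ and
$$W_{\mu\nu}=(|Q_\mu||Q_\nu|)^{1/2}P_{j\wedge k}(x_\mu-x_\nu).$$
A matrix $B$ has *profile* $\beta:\mathbb Z\to[0,\infty)$ if $|B_{\mu\nu}|\le\beta(j-k)W_{\mu\nu}$. Let $\|B\|_*$ be the least $K$ such that $q\mapsto K2^{-\varepsilon|q|}$ is a profile of $B$. This is a complete norm. We call $B$ *triangular* if $B_{\mu\nu}=0$ whenever $j<k$.

**Lemma 2.1.** *A matrix with summable profile is bounded on $\ell^2$. If $B,B'$ have profiles $\beta,\beta'$, then*
$$|(BB')_{\mu\nu}|\le C\,W_{\mu\nu}\sum_l\beta(j-l)\,\beta'(l-k)\,2^{\sigma(j\wedge k-l)_+}. \tag{2.3}$$
*In particular, triangular matrices on $\mathcal I\times\mathcal I$ satisfy*
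$$\|H^TH'\|_*\le C_0\|H\|_*\|H'\|_*,\qquad C_0=C_0(n,s). \tag{2.4}$$

*Proof.* If $a\le l$, translates of $P_a$ vary by a bounded factor on cubes of level $l$. Hence, for $a,b\le l$,
$$\sum_{j(\iota)=l}|Q_\iota|P_a(x-x_\iota)P_b(x_\iota-y)\le C(P_a*P_b)(x-y)\le CP_{a\wedge b}(x-y). \tag{2.5}$$
Likewise $\sum_{j(\iota)=l}|Q_\iota|P_a(x-x_\iota)\le C$. Schur's test with weights $|Q_\mu|^{1/2}$ then gives boundedness.

Estimate (2.3) follows from (2.5) and the inequality $P_l\le2^{\sigma(l'-l)}P_{l'}$ for $l\le l'$. In (2.4) only levels $l\ge j\vee k$ occur, and the sum is geometric. □

## 3. Unweighted Laplacians as weighted Laplacians

### 3.1. The converse theorem

The parameter $c$ in the next theorem lets us build the gradient around a multiple of $\nabla^s$. The basic case is $c=0$.

**Theorem 3.1.** *Let $c\ge0$, with $c=0$ if $n=1$, and let $0<a\le\Lambda$. Let $\gamma$ be measurable and symmetric, with*
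$$|\gamma-c^2\gamma_s|\le\Lambda\gamma_s,\qquad \mathcal A_\gamma(u,u)\ge(c^2+a)\|\nabla^su\|_{L^2}^2\quad\text{for all }u\in C_c^\infty(\mathbb R^n).$$
*Then $\gamma$ is the equivalence kernel of an antisymmetric $\mathbb R^n$-valued kernel $\eta$, continuous off the diagonal, such that*
$$|\eta(x,y)-c\,\eta_s(x,y)|\le C\sqrt\Lambda\,|x-y|^{-n-s},\qquad C=C(n,s,\Lambda/a).$$

**Corollary 3.1.** *Give the symmetric kernels the norm $\|\gamma/\gamma_s\|_\infty$. In the resulting Banach space, the interior of the set of equivalence kernels consists exactly of the kernels with $\mathcal A_\gamma(u,u)\ge a\|\nabla^su\|_{L^2}^2$ for some $a>0$. Its closure consists exactly of the kernels with nonnegative energy.*

*Proof.* By (2.1), equivalence kernels have nonnegative energy, and this condition is closed. Coercive kernels form an open set, and they are equivalence kernels by Theorem 3.1. Adding or subtracting a small multiple of $\gamma_s$ gives the remaining inclusions. □

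**Remark 3.1.** Suppose $n\ge2$ and $|\gamma/\gamma_s-1|\le\tau\le\frac14$. Taking $c^2=1-2\tau$, $a=\tau$ and $\Lambda=3\tau$ gives $|\eta-\eta_s|\le C\sqrt\tau\,|\eta_s|$. A small measurable perturbation of the fractional Laplacian is therefore produced exactly by a pointwise small perturbation of the fractional gradient.

The same proof gives a scalar version on a cube.

**Proposition 3.1.** *Let $U$ be a cube. Let $\gamma$ be symmetric and supported in $U\times U$, with $|\gamma|\le\Lambda\gamma_s$ and $\mathcal A_\gamma(u,u)\ge a[u]^2_{H^s(U)}$ for some $a>0$. Then (2.1) holds for a scalar antisymmetric $\eta$ supported in $U\times U$, with $|\eta|\le C|x-y|^{-n-s}$.*

### 3.2. An approximate sum of squares

We prove both statements together, with $c=0$ on the cube. By scaling, we may assume that $\Lambda=1$ and that the cube is the unit cube. Put $\gamma'=\gamma-c^2\gamma_s$ and
$$A_{\mu\nu}=2^{-s(j+k)}\mathcal A_{\gamma'}(\varphi_\mu,\varphi_\nu).$$
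The form $\mathcal A_{\gamma'}$ is continuous on $H^s(U)$, so $\mathcal A_{\gamma'}(u,v)=\langle A\mathbf u,\mathbf v\rangle$. By coercivity and density, $A\ge\kappa I$ for some $\kappa=\kappa(n,s,a)\in(0,1]$.

The following estimate is proved in Appendix A.

**Lemma 3.1.** *With $d_{\mu\nu}=1+2^{j\wedge k}|x_\mu-x_\nu|$,*
$$|A_{\mu\nu}|\le C\,2^{-2\varepsilon|j-k|}\,d_{\mu\nu}^{-s/2}\,W_{\mu\nu}.$$

**Lemma 3.2.** *For every $\vartheta>0$ one can write*
$$A=\kappa I+T_0^TT_0+E,$$
*where $E$ is symmetric, $\|E\|_*\le\vartheta$, and $T_0$ is triangular with rows indexed by $\mathcal I\times\{1,\dots,N\}$. Both $N$ and $\|T_0\|_*$ are bounded in terms of $n,s,\vartheta$.*

*Proof.* The matrix $B=A-\kappa I$ is positive semidefinite and satisfies the bound of Lemma 3.1.

Fix an integer $L$. For each $(b_0,b)\in\{0,\dots,L-1\}^{1+n}$, partition $\mathcal I$ into blocks as follows. Two indices $\mu,\nu$ share a block when both of these hold:

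- their levels lie in the same interval $[l,l+L)$, with $l\in b_0+L\mathbb Z$;
- $2^lx_\mu$ and $2^lx_\nu$ lie in the same cube $b+Lz+[0,L)^n$, with $z\in\mathbb Z^n$.

Each block is finite. Among these $N=L^{n+1}$ partitions, the fraction that separates $\mu$ from $\nu$ satisfies
$$p_{\mu\nu}\le\min\{1,\;C(|j-k|+d_{\mu\nu})/L\}.$$
Set $E_{\mu\nu}=p_{\mu\nu}B_{\mu\nu}$. Then
$$\|E\|_*\le C\sup_{\mu,\nu} p_{\mu\nu}\,2^{-\varepsilon|j-k|}d_{\mu\nu}^{-s/2},$$
which tends to zero as $L\to\infty$. Choose $L$ so that it is at most $\vartheta$.

The matrix $B-E$ is the average of the block diagonal parts of $B$ over the $N$ partitions. Each block is a finite positive semidefinite matrix. It therefore has a Cholesky factorization $S^TS$, in which $S$ is lower triangular for an ordering of the indices by increasing level. The entries of $S$ are bounded because the diagonal of $B$ is bounded.

Stack these factors, multiplied by $N^{-1/2}$, to form $T_0$. Its entries vanish unless $0\le j-k<L$ and $d_{\mu\nu}\le C(L)$. Hence $\|T_0\|_*\le C(L)$. □

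### 3.3. Proof of Theorem 3.1 and Proposition 3.1

We attach each square to its own rapidly oscillating function, and then antisymmetrize the resulting kernel. The transposed part sees only much finer scales of $u$, so it changes the energy very little. The term $\kappa I$ is used to absorb this change and the error $E$ exactly.

**Step 1: the unknown.** Let $\rho=\min\{1,1/(4C_0)\}$ and apply Lemma 3.2 with $\vartheta=\kappa\rho/4$. For a triangular $H$ with $\|H\|_*\le\rho$, put
$$T=T(H)=\begin{pmatrix}\sqrt\kappa\,(I+H)\\ T_0\end{pmatrix}.$$
This matrix is triangular, with rows indexed by $\mathcal J=\mathcal I\times\{0,\dots,N\}$, and $\|T\|_*\le C$. From now on, $C$ depends only on $n,s,a$. In particular it does not depend on $c$ or on the large integer $M$ introduced next.

**Step 2: oscillating functions.** We first choose an orthonormal family $(\theta_Q)$ of mean-zero functions, indexed by dyadic cubes and satisfying (2.2). On the cube, or if $n=1$, let $\theta_Q$ be one of the wavelets attached to $Q$.

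On $\mathbb R^n$ with $n\ge2$, start from the tensor wavelet attached to $Q$ that is a wavelet in $x_1$ and a scaling function in the other variables. Apply to it the multiplier
$$i(\xi_2,-\xi_1,0,\dots,0)\big/\sqrt{\xi_1^2+\xi_2^2}.$$
This multiplier is odd, imaginary, homogeneous of degree zero and of length one. It is smooth on the spectrum of the wavelet. The resulting fields $\theta_Q$ are therefore real, orthonormal, Schwartz and divergence-free.

Each dyadic cube $Q$ carries a bounded number of indices $\iota\in\mathcal J$. For large $M$, divide its $2^{Mn}$ subcubes of generation $M$ into classes of comparable cardinality, one class for each such $\iota$. Let $\theta_\iota$ be the $L^2$-normalized sum of the $\theta_{Q'}$ over the class of $\iota$. These functions are orthonormal and have mean zero. By (2.2),
$$|\theta_\iota(x)|\le C|Q_\iota|^{1/2}P_{j(\iota)}(x-x_\iota). \tag{3.1}$$

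For each component $p$, let $V^p_{\mu\iota}=\langle\varphi_\mu,\theta^p_\iota\rangle$. This vanishes unless $|j(\mu)-j(\iota)-M|\le1$, by orthogonality or by disjointness of spectra. By (2.2) and (3.1), $V^p$ has profile $C\mathbf 1_{|q-M|\le1}$.

**Step 3: the kernel.** Define
$$K(x,y)=\sum_{\iota,\nu}\theta_\iota(x)\,T_{\iota\nu}\,2^{sj(\nu)}\varphi_\nu(y),\qquad \eta(x,y)=c\,\eta_s(x,y)+K(x,y)-K(y,x).$$
Use (2.2), (3.1) and two applications of (2.5). The sum of the absolute values of the terms in $K$ is at most
$$C\sum_k\sum_{l\ge k}2^{-\varepsilon(l-k)}2^{sk}P_k(x-y)\le C|x-y|^{-n-s}, \tag{3.2}$$
where the last inequality uses $\sigma>s$. The convergence is locally uniform off the diagonal. So $\eta$ is antisymmetric, continuous off the diagonal, and obeys the stated bound.

For a test function $u$, (3.2) allows us to integrate against $u(y)-u(x)$ term by term. Since $\varphi_\nu$ and $\theta_\iota$ have mean zero, the $p$-th component of the gradient is
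$$(\mathcal G_\eta u)^p=c(\nabla^su)^p+\sum_\iota(T\mathbf u)_\iota\theta^p_\iota-\sum_\mu(Y^p\mathbf u)_\mu\varphi_\mu, \qquad Y^p=DT^T(V^p)^TD^{-1}.$$
The first two terms have wavelet coefficients $X^p\mathbf u$, where
$$X^p=cZ^p+V^pT,\qquad Z^p_{\mu\nu}=2^{-sk}\langle\varphi_\mu,(\nabla^s\varphi_\nu)^p\rangle .$$
The matrix $Z^p$ is needed only for Meyer wavelets, for which it has profile $C\mathbf 1_{|q|\le1}$. By (2.3),
$$\begin{aligned}|X^p_{\mu\nu}|&\le C(1+c)\,2^{\varepsilon M}\,2^{-\varepsilon(j-k)}\,\mathbf 1_{j-k\ge-1}\,W_{\mu\nu},\\ |Y^p_{\mu\nu}|&\le C\,2^{\varepsilon M}\,2^{-(s+\varepsilon)(k-j)}\,\mathbf 1_{k-j\ge M-1}\,W_{\mu\nu}.\end{aligned} \tag{3.3}$$
Both matrices are bounded on $\ell^2$, so the series above also converge in $L^2$.

The $\theta_\iota$ are orthonormal. When $c>0$ they are also orthogonal to $\nabla^su$, because they are divergence-free. Therefore
$$\|\mathcal G_\eta u\|_{L^2}^2=c^2\|\nabla^su\|_{L^2}^2+\|T\mathbf u\|^2+\langle R(H)\mathbf u,\mathbf u\rangle, \tag{3.4}$$
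where
$$R(H)=\sum_p\big((Y^p)^TY^p-(X^p)^TY^p-(Y^p)^TX^p\big).$$

**Step 4: the remainder is small.** We apply (2.3) to (3.3). In $(Y^p)^TY^p$ the intermediate level is $l=j\wedge k-q$ with $q\ge M-1$. Thus
$$\frac{|((Y^p)^TY^p)_{\mu\nu}|}{W_{\mu\nu}}\le C\,2^{2\varepsilon M}2^{-(s+\varepsilon)|j-k|}\sum_{q\ge M-1}2^{-(2s+2\varepsilon-\sigma)q}\le C\,2^{-sM/2}\,2^{-\varepsilon|j-k|}.$$
In $(X^p)^TY^p$ we have $j-1\le l\le k-M+1$. For $M\ge2$ this forces $k\ge j$ and $(j\wedge k-l)_+\le1$. Thus
$$\frac{|((X^p)^TY^p)_{\mu\nu}|}{W_{\mu\nu}}\le C(1+c)\,2^{2\varepsilon M}2^{-\varepsilon(k-j)}\sum_{l\le k-M+1}2^{-s(k-l)}\le C(1+c)\,2^{-sM/2}\,2^{-\varepsilon|j-k|}.$$
Since $X^p$ and $Y^p$ are affine in $H$, the same computation applies to differences. We may therefore fix $M$ so large that, on the ball of radius $\rho$,
$$\|R(H)\|_*\le\frac{\kappa\rho}{4},\qquad\|R(H)-R(H')\|_*\le\frac{\kappa}{4}\|H-H'\|_* . \tag{3.5}$$

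**Step 5: the exact solution.** By (3.4), Lemma 3.2 and polarization, (2.1) holds provided that
$$\kappa(H+H^T+H^TH)+R(H)=E. \tag{3.6}$$
For a symmetric matrix $S$, let $\Pi S$ keep the entries with $j>k$, halve those with $j=k$, and delete the rest. Then $\Pi S$ is triangular, $\Pi S+(\Pi S)^T=S$, and $\|\Pi S\|_*\le\|S\|_*$.

Consider the map
$$H\longmapsto\Pi\big(\kappa^{-1}(E-R(H))-H^TH\big).$$
By (2.4), (3.5) and the choice of $\vartheta$, it sends the closed ball of triangular matrices of radius $\rho$ into itself. Its Lipschitz constant is at most $\frac14+2C_0\rho\le\frac34$. Its fixed point solves (3.6). □

### 3.4. Truncated kernels

The kernel in Theorem 3.1 has infinite horizon. When $\gamma$ is truncated, one additional component is enough to keep the horizon finite.

**Theorem 3.2.** *Let $\gamma$ be measurable and symmetric, and suppose that for some $a,\delta_0>0$ and $\delta<\infty$,*
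$$a\,\mathbf 1_{|x-y|\le\delta_0}\le|x-y|^{n+2s}\gamma(x,y)\le\Lambda\,\mathbf 1_{|x-y|\le\delta}.$$
*Then (2.1) holds for an antisymmetric $\mathbb R^{n+1}$-valued kernel with*
$$|\eta(x,y)|\le C|x-y|^{-n-s}\,\mathbf 1_{|x-y|\le(n+1)\sqrt n\,\delta}.$$

*Proof.* For $p=0,\dots,n$, take the grid of cubes of side $(n+1)\delta$, shifted by $p\delta(1,\dots,1)$. In each coordinate, the walls of these grids are $\delta$ apart, and each wall belongs to one grid. A pair with $|x-y|<\delta$ is therefore separated by at most $n$ grids. The number $N(x,y)$ of grids that do not separate it lies between $1$ and $n+1$.

For each cube $U$ of each grid, put $\gamma_U=\mathbf 1_{U\times U}\,\gamma/N$. Then $\gamma=\sum_U\gamma_U$ almost everywhere. Dividing segments in $U$ into a fixed number of equal pieces shorter than $\delta_0$ gives
$$[u]^2_{H^s(U)}\le C\mathcal A_{\gamma_U}(u,u).$$
Proposition 3.1 supplies a scalar kernel $\eta_U$, with a bound that is uniform in $U$.

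Let the $p$-th component of $\eta$ be the sum of the $\eta_U$ over the $p$-th grid. Cubes of one grid are disjoint, so
$$\|\mathcal G_\eta u\|_{L^2}^2=\sum_U\mathcal A_{\gamma_U}(u,u)=\mathcal A_\gamma(u,u).\qquad\square$$

**Remark 3.2.** For the homogeneous volume-constrained problem on a bounded set $\Omega$, the extra component is unnecessary. Apply Proposition 3.1 to one cube containing $\Omega$ and its interaction domain. The weighted and unweighted weak problems then coincide, with a horizon of the size of that cube.

**Remark 3.3.** Our interaction kernel $\alpha=\eta/|\eta|$ need not point along $y-x$. We do not prove that it can be chosen equal to $(y-x)/|y-x|$. We also leave open whether $n$ components suffice in Theorem 3.2. The next section shows that, in odd dimensions, they do not suffice if translation invariance is required.

## 4. Translation invariance and the parity of the dimension

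In this section $\gamma\ge0$ is radial, nonzero and supported in $\overline B_\delta$, with $\int|z|^2\gamma\,dz<\infty$. Its symbol is $\psi(\xi)=|\xi|^2w(|\xi|^2)$, where
$$w(\zeta^2)=\int z_1^2\Big(\frac{\sin(\zeta z_1/2)}{\zeta z_1/2}\Big)^2\gamma(z)\,dz .$$
The function $w$ is entire and positive on $\mathbb R$, and
$$|w(\zeta^2)|\le w(0)e^{\delta|\operatorname{Im}\zeta|}. \tag{4.1}$$

An *invariant factorization with $d$ components* is an odd map $m:\mathbb R^n\to\mathbb R^d$ such that $|m|^2=\psi$ and the kernel of the multiplier $im$ is a compactly supported distribution. This includes every translation-invariant truncated weighted gradient with $\int|z||\eta|\,dz<\infty$ and equivalence kernel $\gamma$.

**Theorem 4.1.**

1. *If $n$ is even, there is an invariant factorization with $n$ components and horizon $\delta/2$.*
2. *If $n$ is odd, there is one with $n+1$ components and horizon $\delta/2$.*
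3. *If $n$ is odd, there is one with $n$ components, of any finite horizon, if and only if $w$ is the square of an entire function.*

*Proof.* Write $f^*(t)=\overline{f(\bar t)}$. By (4.1), $w$ has order at most $\frac12$, so $w(t)=w(0)\prod(1-t/t_k)$. Its zeros are nonreal and come in conjugate pairs. Choosing one zero from each pair gives an entire function $g$, of order at most $\frac12$, with $w=gg^*$.

Since $|g|=\sqrt w$ on $\mathbb R$, the bound
$$|g(\zeta^2)|\le\sqrt{w(0)}\,e^{\delta|\operatorname{Im}\zeta|/2} \tag{4.2}$$
holds on both coordinate axes. The Phragmén–Lindelöf principle in each quadrant extends it to $\mathbb C$.

Write $g=g_1+ig_2$, with $g_1,g_2$ entire and real on $\mathbb R$. Let $J$ be a skew-symmetric orthogonal matrix, acting on $\mathbb R^n$ if $n$ is even and on $\mathbb R^{n+1}\supset\mathbb R^n$ if $n$ is odd. Set
$$m(\xi)=g_1(\xi\cdot\xi)\,\xi+g_2(\xi\cdot\xi)\,J\xi . \tag{4.3}$$
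Then $m$ is odd and $|m|^2=\psi$. If $\xi\in\mathbb C^n$ and $\zeta^2=\xi\cdot\xi$, then $|\operatorname{Im}\zeta|\le|\operatorname{Im}\xi|$. By (4.2) and the Paley–Wiener–Schwartz theorem, the kernel is supported in $\overline B_{\delta/2}$. This proves 1 and 2.

If $w$ is a square, we may take $g_2=0$. This proves sufficiency in 3.

For necessity, let $m$ have $n$ components. It is entire, and it maps $\partial B_r$ into the sphere of radius $r\sqrt{w(r^2)}$. By Borsuk's theorem, its degree $N$ is odd. By continuity, $N$ does not depend on $r$. The integral formula for the degree gives
$$\int_{B_1}\det (Dm)(r\xi)\,d\xi=N|B_1|\,w(r^2)^{n/2},\qquad r>0. \tag{4.4}$$
The left side is an even entire function of $r$, hence an entire function of $r^2$. Since $N\neq0$, $w^n$ is the square of an entire function. As $n$ is odd, every zero of $w$ has even multiplicity, so $w$ is a square. □

The standard truncated kernels fail the condition in part 3.

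**Corollary 4.1.** *Let $n$ be odd and $\gamma(z)=|z|^{-\beta}\mathbf 1_{|z|\le\delta}$, with $0\le\beta<n+2$. Then there is no invariant factorization with $n$ components.*

*Proof.* Take $\delta=1$ and regard $\psi$ as a function of $r=|\xi|$. If $w$ were a square, we would have $\psi=h^2$ with $h$ entire and $h(r)>0$ for $r>0$. By (4.1), the Fourier transform of $h$ would be supported in $[-\frac12,\frac12]$.

Separate the origin from the sphere $|z|=1$ by a smooth cutoff. The asymptotics of Bessel functions give
$$\psi(r)=A(r)+b_0\,r^{-(n+1)/2}\big(\cos(r-\phi)+O(1/r)\big),\qquad b_0\ne0.$$
Here $A$ is bounded below by a positive constant. Up to a term decaying rapidly with all derivatives, it equals $c_1r^{\beta-n}+c_2$, or $c_1\log r+c_2$ when $\beta=n$. In particular, $|A^{(k)}|\le C_kAr^{-k}$ for large $r$. Hence
$$h(r)=\sqrt{A(r)}+b(r)\big(\cos(r-\phi)+O(1/r)\big),\qquad b(r)=\frac{b_0\,r^{-(n+1)/2}}{2\sqrt{A(r)}}.$$

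Let $\chi$ be a Schwartz function with $\hat\chi(\pm1)=1$ and $\hat\chi=0$ on $[-\frac34,\frac34]$. Then $h*\chi=0$. On the other hand, all moments of $\chi$ vanish, so $\sqrt A$ contributes a rapidly decaying term to $h*\chi$. Thus $(h*\chi)(r)=b(r)(\cos(r-\phi)+o(1))$ as $r\to\infty$, a contradiction. □

In general, Theorem 4.1 provides only a distribution kernel. For the truncated fractional Laplacian in the plane, a suitable choice of zeros gives a function. The proof is in Appendix B.

**Proposition 4.1.** *Let $n=2$ and $\gamma(z)=|z|^{-2-2s}\mathbf 1_{|z|\le1}$. Then $\gamma$ is the equivalence kernel of an odd function $\eta:\mathbb R^2\to\mathbb R^2$ with*
$$|\eta(z)|\le C\Big(|z|^{-2-s}+\big(\tfrac12-|z|\big)^{-3/4}\Big)\mathbf 1_{|z|<1/2}.$$

## 5. The sign of the equivalence kernel

We now take $\eta(z)=\omega(|z|)z/|z|$, with $\omega\ge0$ and $\int\min(1,|z|)\,\omega(|z|)\,dz<\infty$. A sign condition on the equivalence kernel is the hypothesis of the well-posedness result in Ref. [1, Theorem 5.3].

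**Theorem 5.1.** *If $r^n\omega(r)$ is nonincreasing, then $\eta$ has a nonnegative equivalence kernel $\gamma_{\rm eq}$, and $\int\min(1,|z|^2)\gamma_{\rm eq}\,dz<\infty$. The exponent $n$ cannot be replaced by a smaller one.*

*Proof.* Let $k(z)=z/|z|^{n+1}$ and $k_a=k\mathbf 1_{B_a}$, taken as principal values. Convolutions of vector fields are formed with the dot product.

Since $k$ is a multiple of the kernel of the Riesz transform, $k*k=-c_n\delta_0$ with $c_n>0$. Also $k-k_a\in L^2$. It follows that
$$k_a*k_b=-c_n\delta_0+\Gamma_{ab},$$
where $\Gamma_{ab}$ is an even, compactly supported, integrable function. Let $m_a$ be the symbol of $k_a$ in the sense of Section 2.2. Taking Fourier transforms, and evaluating at $\xi=0$ to identify $c_n$, gives
$$m_a(\xi)\cdot m_b(\xi)=\int(1-\cos\xi\cdot x)\,\Gamma_{ab}(x)\,dx. \tag{5.1}$$
For $|x|\notin\{0,a,b\}$ we have $\Gamma_{ab}(x)=\mathrm{p.v.}\int k_a(z)\cdot k_b(x-z)\,dz$. We show that this is nonnegative.

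Suppose first that $a,b>|x|$. Subtracting $(k*k)(x)=0$, we find
$$\Gamma_{ab}(x)=-\int_{\{|z|\ge a\}\cup\{|x-z|\ge b\}}k(z)\cdot k(x-z)\,dz>0, \tag{5.2}$$
because $z\cdot(x-z)<0$ on this set.

Otherwise we may assume by symmetry that $a<|x|$. With $\nu=z/|z|$,
$$\Gamma_{ab}(x)=\int_0^ar^{-n}\int_{\partial B_r\cap B_b(x)}\nu\cdot k(x-z)\,dS(z)\,dr .$$
The inner domain has the form $\{\nu\cdot x>t\}$, and the integrand has the sign of $\nu\cdot x-r$. If $t\ge r$, the inner integral is nonnegative. If $t<r$, it is at least the integral over the whole sphere. By the divergence theorem, that integral equals $\int_{B_r}|x-z|^{-n-1}dz>0$.

By monotonicity and integrability, $r^n\omega(r)=\pi((r,\infty))$ almost everywhere, for a positive measure $\pi$. Thus $m=\int m_a\,d\pi(a)$. By (5.1) and Tonelli's theorem, $|m|^2$ is the symbol of
$$\gamma_{\rm eq}=\tfrac12\iint\Gamma_{ab}\,d\pi(a)\,d\pi(b)\ge0. \tag{5.3}$$
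Integrating $|m|^2$ over the unit ball gives the stated integrability.

Finally, let $\beta<n$ and $\omega(r)=r^{-\beta}\mathbf 1_{r<1}$. Then $r^\beta\omega$ is nonincreasing and $\eta\in L^1$, so $|m|^2\to0$ at infinity. The symbol of a nonzero nonnegative kernel has positive lower limit at infinity. So no nonnegative equivalence kernel exists. □

The theorem covers the fractional weight multiplied by any nonincreasing cutoff, in every dimension. In particular it covers the tempered weight $\omega(r)=r^{-n-s}e^{-\lambda r}$. By Ref. [1, Theorem 4.3], its equivalence kernel is $2\gamma_{\rm eq}(x)=|x|^{-n-2s}F(\lambda|x|)$, where
$$F(t)=\mathrm{p.v.}\int\frac{z\cdot(e_1-z)}{|z|^{n+s+1}|e_1-z|^{n+s+1}}\,e^{-t(|z|+|e_1-z|)}\,dz .$$
Conjecture 4.1 there states that $F(t)$ is comparable to $e^{-t}$. The next result, proved in Appendix C, gives the true order.

**Corollary 5.1.** *There is $C=C(n,s)$ such that, for all $t\ge0$,*
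$$C^{-1}(1+t)^se^{-t}\le F(t)\le C(1+t)^se^{-t}.$$
*Hence the conjectured lower bound holds and the conjectured upper bound fails.*

## Appendix

### A. Proof of Lemma 3.1

By symmetry, translation and scaling, assume $j\ge k=0$ and $x_\nu=0$. Put $\ell=2^{-j}$, $f=\ell^{-n/2}\varphi_\mu$ and $g=\varphi_\nu$. Write $\Delta_hf(x)=f(x+h)-f(x)$ and $\langle x\rangle=1+|x|$. It suffices to prove
$$\iint\frac{|\Delta_hf(x)||\Delta_hg(x)|}{|h|^{n+2s}}\,dx\,dh\le C\ell^{2\varepsilon-s}\langle x_\mu\rangle^{-n-2s},$$
where $x$ and $x+h$ range over the rescaled convex set $U$.

For $|h|\le1$, (2.2) gives
$$|\Delta_hg(x)|\le C|h|\langle x\rangle^{-n-2},\qquad \int|\Delta_hf|\,\langle x\rangle^{-n-2}dx\le C\min(1,|h|/\ell)\,\langle x_\mu\rangle^{-n-2}.$$
Use $\min(1,r/\ell)\le(r/\ell)^{s-2\varepsilon}$. This range of $h$ contributes at most
$$C\ell^{2\varepsilon-s}\langle x_\mu\rangle^{-n-2}\int_0^1r^{-s-2\varepsilon}dr,$$
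and the integral is finite because $s+2\varepsilon<1$.

For $|h|>1$, bound each difference by the sum of its two terms. The contribution is at most
$$C\int|fg|\,dx+C\iint|f(x)||g(y)|\,\langle x-y\rangle^{-n-2s}\,dx\,dy\le C\langle x_\mu\rangle^{-n-2s}.\qquad\square$$

### B. Proof of Proposition 4.1

We have $\psi(r)=4\pi r^{2s}\int_0^r(1-J_0(t))\,t^{-1-2s}dt$. Split $J_0$ into Hankel functions and use their asymptotics. For large $|r|$, in a sector slightly wider than the right half-plane, this gives
$$\psi=A+Be^{ir}+B^*e^{-ir}.$$
Here $A=a_0r^{2s}-2\pi/s$ with $a_0>0$, and $B=b_0r^{-3/2}(1+O(1/r))$ is holomorphic with $b_0\ne0$.

Define
$$\tilde A=\tfrac12\big(A+\sqrt{A^2-4BB^*}\big),\qquad p=\sqrt{B/\tilde A},$$
$$f_0=\sqrt{\tilde A}\,(1+ipe^{ir/2})(1+ip^*e^{-ir/2}).$$
Then $f_0f_0^*=\psi$ on $S=\{\operatorname{Re}r\ge0,\ |r|\ge R\}$ for large $R$.

In the proof of Theorem 4.1, choose the zeros of $g$ so that $f(r)=rg(r^2)$ and $f_0$ have the same zeros in $S$, with multiplicity. The finitely many remaining pairs are split arbitrarily. The quotient
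$$q=f/f_0=f_0^*/f^*$$
is holomorphic on $S$. It has modulus one on the real axis. On the imaginary axis, $|q|^2=|f_0^*/f_0|\to1$.

By the minimum modulus theorem applied to $f^*$, we have $|q|\le\exp(|r|^{3/2})$ on a sequence of arcs tending to infinity. The Phragmén–Lindelöf principle in the two quadrants shows that $q$ is bounded. Cauchy's estimates then give $q^{(k)}(r)=O(r^{-k})$ on the real axis.

Consequently, for large real $r$,
$$f(r)=h_0(r)+h_+(r)e^{ir/2}+h_-(r)e^{-ir/2},$$
where $h_0$ is a symbol of order $s$ and $h_\pm$ are symbols of order $-\frac34$. With $J$ the rotation by $\pi/2$, formula (4.3) becomes
$$m_1+im_2=(\xi_1+i\xi_2)\,f(|\xi|)/|\xi| .$$

Low frequencies contribute a smooth kernel. The term $h_0$ contributes a kernel that is $O(|z|^{-2-s})$ off the origin. For the other two terms, Bessel asymptotics and integration by parts bound the kernel of the piece $|\xi|\sim2^k$ by
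$$C_N\,2^{3k/4}\big(1+2^k\big||z|-\tfrac12\big|\big)^{-N}.$$
These pieces are summable in $L^1$, and their sum is $O(||z|-\frac12|^{-3/4})$.

Thus, off the origin, the kernel is a function $\eta$ with the stated bound. It is supported in $\overline B_{1/2}$ by Theorem 4.1. The symbol of $\eta$ differs from $m$ by an odd polynomial of growth $o(|\xi|)$, which must vanish. □

### C. Proof of Corollary 5.1

The function $F$ is continuous on $[0,\infty)$. To see that it is positive, take $\lambda=t$ and keep only $a,b\in[2,3]$ in (5.3). By (5.2), this bounds $\gamma_{\rm eq}$ below by a positive constant near $|x|=1$. It remains to find the behavior of $F$ at infinity.

Let $k^s(z)=z/|z|^{n+s+1}$. Use the symmetry $z\mapsto e_1-z$ and substitute $z=v/t$. This gives
$$t^{-s}e^tF(t)=2\,\mathrm{p.v.}\int_{v_1<t/2}k^s(v)\cdot k^s(e_1-v/t)\,e^{-(|v|+|te_1-v|-t)}\,dv .$$
The factor multiplying $k^s(v)$ is uniformly bounded. For large $t$ it is also uniformly Lipschitz on the unit ball. It converges pointwise to $e^{v_1-|v|}e_1$. Subtracting its value at the origin on the unit ball, we may apply dominated convergence:
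$$\lim_{t\to\infty}t^{-s}e^tF(t)=2\int\frac{v_1\sinh v_1}{|v|^{n+s+1}}\,e^{-|v|}\,dv\in(0,\infty).\qquad\square$$
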